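\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the anisotropic De Giorgi conjecture]{A short proof of the anisotropic De Giorgi conjecture in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lan and Liu proved that an entire solution of the anisotropic Allen--Cahn equation in $\R^4$ which increases from $-1$ to $1$ along every vertical line is one-dimensional. We give a short proof of their theorem. Its main step is a De Giorgi iteration for the functions $(k|Du|-\xi\cdot Du)^+$. In every dimension $n\ge3$, this shows that the tilt excess in the direction $\xi$ stays bounded away from zero at large scales unless $Du/|Du|\equiv\xi$. No improvement of flatness, approximation of level sets or harmonic approximation is needed.
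\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sec:intro}

The subject of this paper is the one-dimensional symmetry of solutions of the anisotropic Allen--Cahn equation
\begin{equation}\label{eq:pde}
 \dv\bigl(F(Du)DF(Du)\bigr)=W'(u)\quad\text{in }\R^n,
\end{equation}
where $F$ is a norm and $W$ is a double-well potential, the model case being $W'(u)=u^3-u$. For the Euclidean norm and the model potential, De Giorgi asked the following in 1978.

\smallskip
\noindent\textbf{Conjecture.} If $n\le8$, every bounded entire solution with $u_{x_n}>0$ depends on one Euclidean variable only.
\smallskip

Ghoussoub and Gui \cite{GG} settled the case $n=2$, and Ambrosio and Cabr\'e \cite{AC} the case $n=3$. Savin \cite{Sa1} proved the conjecture for $n\le8$ for solutions satisfying
\begin{equation}\label{eq:layer}
 u_{x_n}>0,\qquad \lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\quad\text{for every }x'\in\R^{n-1}.
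\end{equation}
His proof, simplified in \cite{Sa2}, rests on a Harnack inequality and an improvement of flatness for level sets. Wang \cite{Wa} found another proof, based on the decay of the tilt excess. Del Pino, Kowalczyk and Wei \cite{dPKW} gave a counterexample for $n=9$. Recent preprints remove the assumption on the limits in the isotropic problem, for $n=4$ \cite{CFFFS,LLW1} and for $n\le8$ \cite{OAI}.

For a general norm, the interfaces are governed by the functional $\int F(\nu)\,d\cH^{n-1}$, whose critical dimension is lower. Its entire critical graphs are flat in $\R^3$ by Jenkins \cite{J} and in $\R^4$ by Simon \cite{Si}, while Mooney and Yang \cite{MY} found nonflat ones in $\R^5$. Correspondingly, Lu, Wang, Wei and Wu \cite{LWWW} constructed monotone anisotropic solutions in $\R^5$ that are not one-dimensional. In $\R^4$, Chen, Lan and Liu \cite{CLL} proved one-dimensional symmetry under \eqref{eq:layer} by extending Wang's method.

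We work under the following hypotheses, which cover those of \cite{CLL}. The function $F$ is a norm of class $C^4(\R^n\setminus\{0\})$, and $\Phi=\frac12F^2$ satisfies
\begin{equation}\label{eq:ell}
 \lambda I\le D^2\Phi(p)\le\Lambda I\qquad(p\ne0)
\end{equation}
for some $0<\lambda\le\Lambda$. The potential $W\in C^3([-1,1])$ is positive in $(-1,1)$, with $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$. Our purpose is to give a short proof of the theorem of Chen, Lan and Liu.

\begin{theorem}\label{thm:main}
Every solution $u\in C^2(\R^4)$ of \eqref{eq:pde} and \eqref{eq:layer} is one-dimensional.
\end{theorem}

The new ingredient is the following lower bound for a tilt excess.

\begin{theorem}\label{thm:gap}
Let $n\ge3$, let $u\in C^2(\R^n)$ satisfy \eqref{eq:pde} and \eqref{eq:layer}, and let $\xi$ be a unit vector. Then either $Du/|Du|\equiv\xi$, or
\[
 \liminf_{R\to\infty}R^{1-n}\int_{B_R}\bigl(|Du|-\xi\cdot Du\bigr)^2\,dx>0 .
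\]
\end{theorem}

Let us describe the argument. The functions $w_k=(k|Du|-\xi\cdot Du)^+$ are subsolutions of the linearized equation, and stability gives them a Caccioppoli inequality. Integration along coordinate lines gives a Sobolev inequality with weight $|Du|^2$. With these two inequalities, De Giorgi's iteration in the level $k$ proves Theorem~\ref{thm:gap}. The anisotropy enters only through the bounds \eqref{eq:ell}. This step replaces Sections 5--8 of \cite{CLL}: the Lipschitz approximation, the harmonic limit, the excess decay and the Liouville argument. Modica's gradient bound and the density estimates for $u$ are not needed either.

To deduce Theorem~\ref{thm:main}, it is enough to find one flat blow-down of $u$. We obtain it directly from the partial regularity theorem of Schoen, Simon and Almgren \cite{SSA}. That theorem is also used in \cite{CLL}, but we do without the gradient estimate, the halfspace theorem and the Bernstein theorem that accompany it there. Apart from textbook facts on elliptic equations and $BV$ functions, the only results quoted without proof are (M1)--(M3) in Section~\ref{sec:subgraphs}.

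The idea of iterating on truncations of the tilt comes from Bellettini's work \cite{Be} on stable minimal hypersurfaces. It relies there on a truncated form of Schoen's inequality \cite{SS} and on the Michael--Simon inequality \cite{MS}. Lemmas~\ref{lem:cacc} and~\ref{lem:sob} are diffuse substitutes for these two tools. For stable solutions of the isotropic equation, see also \cite{LLW2}, where tilt densities are integrated along fibres within a harmonic approximation scheme. The material of Sections~\ref{sec:prelim} and~\ref{sec:limits} is standard and is proved for completeness. Section~\ref{sec:subgraphs} uses Simon's dichotomy \cite{Si} for the vertical component of the normal; its vertical line argument and its cutoff near the singular set also appear in \cite[Section~4]{CLL}.

Section~\ref{sec:prelim} treats minimality and the linearized equation. Section~\ref{sec:limits} studies blow-downs, and Section~\ref{sec:subgraphs} produces a flat one when $n=4$. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:tilt}, which depends only on Section~\ref{sec:prelim}. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.

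\section{Preliminary Estimates}\label{sec:prelim}

From now on $n\ge3$, and $u\in C^2(\R^n)$ satisfies \eqref{eq:pde} and \eqref{eq:layer}. Thus $|u|<1$ and $Du\ne0$, and Schauder theory gives $u\in C^3$. Subscripts $i,j,n,\xi$ on $u$ denote derivatives. Unless stated otherwise, the constants $c,C>0$ depend only on $n$, $F$ and $W$. Set
\[
 e_\eps(v)=\eps\Phi(Dv)+\eps^{-1}W(v),\qquad \cE_\eps(v;U)=\int_Ue_\eps(v)\,dx .
\]
The first lemma is the calibration argument of Alberti, Ambrosio and Cabr\'e \cite{AAC}, followed by the usual energy comparison.

\begin{lemma}\label{lem:min}
If $v:\R^n\to[-1,1]$ is locally Lipschitz and $v=u$ outside a ball $B$, then $\cE_1(u;B)\le\cE_1(v;B)$. Moreover,
\begin{equation}\label{eq:growth}
 \cE_1(u;B_R(x_0))\le CR^{n-1}\qquad\text{for all }x_0\in\R^n,\ R\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $(1-\delta)v+\delta u$ and letting $\delta\to0$, we may assume $|v|<1$. By \eqref{eq:layer} and the implicit function theorem, $v(x)=u(y)$ with $y=x+\tau(x)\be_n$, where $\tau$ is Lipschitz and vanishes outside $B$. Put
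\[
 H=\Phi(Du)+W(u),\qquad J=u_nD\Phi(Du),\qquad Z(x)=\int_0^{\tau(x)}J(x+t\be_n)\,dt .
\]
Equation \eqref{eq:pde} gives $\dv J=\partial_nH$. Since $Dv(x)=Du(y)+u_n(y)D\tau(x)$ and $\Phi$ is convex,
\[
 \Phi(Dv)+W(v)\ge H(y)+J(y)\cdot D\tau=H(x)+\dv Z(x)\quad\text{a.e.}
\]
The Lipschitz field $Z$ vanishes outside $B$, so integration proves the first claim.

For \eqref{eq:growth}, take $v=\min\{u,h\}$ with $h=\min\{1,\,2\operatorname{dist}(\cdot,B_R(x_0))-1\}$. The set $U=\{h<u\}$ contains $B_R(x_0)$, and
$\cE_1(u;U)\le\cE_1(h;U)\le C|B_{R+1}\setminus B_R|$.
\end{proof}

Next we introduce the unit normal, the linearized operator and its quadratic form:
\begin{gather*}
 \nu=\frac{Du}{|Du|},\qquad a=D^2\Phi(Du),\qquad \cL z=\dv(aDz)-W''(u)z,\\
 Q(\varphi)=\int aD\varphi\cdot D\varphi+W''(u)\varphi^2 .
\end{gather*}
The computation of $\cL|Du|$ below goes back to Sternberg and Zumbrun \cite{SZ}; see \cite{DRP} for the anisotropic case.

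\begin{lemma}\label{lem:lin}
For every vector $\xi$ and every compactly supported Lipschitz function $\varphi$,
\[
 \cL u_\xi=0,\qquad \cL|Du|\ge\lambda|Du||D\nu|^2,\qquad Q(\varphi)\ge0 .
\]
\end{lemma}

\begin{proof}
The first identity is the derivative of \eqref{eq:pde}. Since $|\nu|=1$, the components of $\nu$ satisfy $\sum_i\nu_iD\nu_i=0$, and hence $\sum_i\nu_i\dv(aD\nu_i)=-\sum_iaD\nu_i\cdot D\nu_i$. Therefore
\[
 0=\sum_i\nu_i\,\cL(|Du|\nu_i)=\cL|Du|-|Du|\sum_iaD\nu_i\cdot D\nu_i ,
\]
which gives the second claim. Finally, testing $\cL u_n=0$ with $\varphi^2/u_n$ yields
$Q(\varphi)=\int u_n^2\,aD(\varphi/u_n)\cdot D(\varphi/u_n)\ge0$.
\end{proof}

Since $\lambda I\le a\le\Lambda I$ and $W''$ is bounded, the local maximum principle and the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} apply to $\cL$. For $z\in C^2(\R^n)$ they read
\begin{align}
 \sup_{B_\rho(x)}z&\le C_\rho\|z^+\|_{L^2(B_{2\rho}(x))}&&\text{if }\cL z\ge0,\label{eq:locmax}\\
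 \sup_{B_\rho(x)}z&\le C_\rho\Bigl(z(x)+\sup_{B_{4\rho}(x)}|\cL z|\Bigr)&&\text{if }z\ge0\text{ in }B_{4\rho}(x),\label{eq:harnack}
\end{align}
where $C_\rho$ depends only on $\rho$, $n$, $F$ and $W$.

\section{Limits of Rescaled Solutions}\label{sec:limits}

For a set $E$ of locally finite perimeter with outer normal $\nu_E$, let
\[
 P_F(E;U)=\int_{U\cap\partial^*E}F(\nu_E)\,d\cH^{n-1}.
\]
We call $E$ a \emph{global minimizer} if $P_F(E;B_r)\le P_F(G;B_r)$ whenever $G\triangle E\Subset B_r$. Sets are identified up to null sets, and they converge if their indicator functions converge in $L^1_{\rm loc}$.

Put $\Psi(t)=\int_{-1}^t\sqrt{2W}$ and $c_W=\Psi(1)$. Let $g:\R\to(-1,1)$ solve $g'=\sqrt{2W(g)}$ with $g(0)=0$. Then $g(\pm\infty)=\pm1$, the derivative $g'$ decays exponentially, and $\int_\R g'^2=c_W$.

The rescaled functions $u^\eps(x)=u(x/\eps)$ minimize $\cE_\eps$ in the sense of Lemma~\ref{lem:min}. By Young's inequality and \eqref{eq:growth},
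\begin{equation}\label{eq:young}
 \int_{B_r}F\bigl(D\Psi(u^\eps)\bigr)\le\cE_\eps(u^\eps;B_r)\le Cr^{n-1}\qquad(r\ge\eps).
\end{equation}
Thus $\Psi(u^\eps)$ is bounded in $BV_{\rm loc}$, and $W(u^\eps)\to0$ in $L^1_{\rm loc}$ as $\eps\to0$. Hence there are $\eps_j\to0$ and a set $E$ of locally finite perimeter such that
\begin{equation}\label{eq:blowdown}
 u^{\eps_j}\to\one_{E^c}-\one_E\quad\text{in }L^1_{\rm loc}(\R^n).
\end{equation}
Any set $E$ obtained in this way is called a \emph{blow-down} of $u$. By \eqref{eq:layer} it is a \emph{generalized subgraph}, meaning that $\one_E$ is nonincreasing in $x_n$. Dilations of blow-downs are blow-downs. By a diagonal argument, so are limits of blow-downs.

The next two statements belong to the $\Gamma$-convergence theory of Modica \cite{Mo} and Bouchitt\'e \cite{Bo}; see also \cite{DRP}.

\begin{lemma}\label{lem:recovery}
Let $G$ have locally finite perimeter and let $s>0$. There are $C^1$ functions $z^\eps:\R^n\to[-1,1]$ such that, as $\eps\to0$,
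\[
 z^\eps\to\one_{G^c}-\one_G\ \text{ in }L^1(B_s),\qquad \limsup\cE_\eps(z^\eps;B_s)\le c_WP_F(G;\overline{B_s}).
\]
\end{lemma}

\begin{proof}
Let $\phi_m$ be mollifications of $\one_{G^c}$. Jensen's inequality gives $\limsup_m\int_{B_s}F(D\phi_m)\le P_F(G;\overline{B_s})$. By the coarea formula, Fatou's lemma and Sard's theorem, there is a common regular value $t\in(0,1)$ of the $\phi_m$ with
\[
 \liminf_mP_F(\{\phi_m<t\};\overline{B_s})\le P_F(G;\overline{B_s}).
\]
Also $\{\phi_m<t\}\to G$. By a diagonal argument, we may therefore assume that $G=\{\phi<0\}$, where $\phi$ is smooth and has $0$ as a regular value.

The $C^1$ function $d=\phi\,(F(D\phi)^2+\phi^2)^{-1/2}$ satisfies $F(Dd)=1$ on $\partial G$, so that $|Dd|^{-1}=F(\nu_G)$ there. For $z^\eps=g(d/\eps)$ we have
\[
 e_\eps(z^\eps)=\frac{g'(d/\eps)^2}{\eps}\cdot\frac{F(Dd)^2+1}{2}.
\]
By the coarea formula near $\partial G$ and the decay of $g'$ elsewhere, these densities converge as Radon measures to $c_WP_F(G;\cdot)$. The lemma follows.
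\end{proof}

\begin{proposition}\label{prop:limit}
If \eqref{eq:blowdown} holds, then $E$ is a global minimizer, and
\begin{equation}\label{eq:upper}
 \limsup_{j\to\infty}\cE_{\eps_j}(u^{\eps_j};B_r)\le c_WP_F(E;\overline{B_r})\qquad\text{for every }r>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $G\triangle E\Subset B_r$ and $s>r$. Take $z^\eps$ from Lemma~\ref{lem:recovery}, with $\eps=\eps_j$ throughout. The function
\[
 f_\eps=e_\eps(u^\eps)+e_\eps(z^\eps)+\eps^{-1}|u^\eps-z^\eps|
\]
satisfies $\eps\int_{B_s\setminus B_r}f_\eps\to0$. For small $\eps$, the annulus $B_s\setminus B_r$ contains at least $(s-r)/(2\eps)$ disjoint shells $B_{t+\eps}\setminus B_t$. On one of them, the integral of $f_\eps$ is therefore $o(1)$.

Let $0\le\eta\le1$ be equal to $1$ on $B_t$ and to $0$ outside $B_{t+\eps}$, with $|D\eta|\le1/\eps$. Put $v=\eta z^\eps+(1-\eta)u^\eps$. Since $W$ is Lipschitz and $|u^\eps-z^\eps|\le2$, we have $e_\eps(v)\le Cf_\eps$. Minimality gives
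\[
 \cE_\eps(u^\eps;B_r)\le\cE_\eps(v;B_{t+\eps})\le\cE_\eps(z^\eps;B_s)+o(1).
\]
Let $j\to\infty$ and then $s\downarrow r$. Together with \eqref{eq:young} and the lower semicontinuity of the total variation, this yields
\[
 c_WP_F(E;B_r)\le\limsup_{j\to\infty}\cE_{\eps_j}(u^{\eps_j};B_r)\le c_WP_F(G;\overline{B_r}).
\]
The choice $G=E$ proves \eqref{eq:upper}. For general $G$, we may enlarge $r$ so that $P_F(G;\partial B_r)=0$, and the minimality of $E$ follows.
\end{proof}

We call a set \emph{flat} if it is $\varnothing$, $\R^n$, or a halfspace $\{x\cdot\xi<0\}$ with $|\xi|=1$. Because the two trivial sets are allowed here, no density estimate for $u$ is required.

\begin{corollary}\label{cor:excess}
If $u$ has a flat blow-down, then for some unit vector $\xi$,
\[
 \liminf_{R\to\infty}R^{1-n}\int_{B_R}(|Du|-u_\xi)^2=0 .
\]
\end{corollary}

\begin{proof}
Let \eqref{eq:blowdown} hold with $E$ flat. Let $\xi=\nu_E$ if $E$ is a halfspace, and let $\xi$ be any unit vector otherwise. The vector $p=\sqrt{2W(u)}\,\xi/F(\xi)$ satisfies
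\[
 |p|=\xi\cdot p,\qquad D\Phi(p)=\sqrt{2W(u)}\,DF(\xi),\qquad D\Phi(p)\cdot p=2\Phi(p)=2W(u).
\]
Hence, by \eqref{eq:ell},
\begin{equation}\label{eq:pointwise}
\begin{split}
 \frac\lambda8(|Du|-u_\xi)^2\le\frac\lambda2|Du-p|^2&\le\Phi(Du)-\Phi(p)-D\Phi(p)\cdot(Du-p)\\
 &=\Phi(Du)+W(u)-DF(\xi)\cdot D\Psi(u).
\end{split}
\end{equation}
After passing to a subsequence, we can fix $r>0$ such that the convergence \eqref{eq:blowdown} also holds in $L^1(\partial B_r)$. The divergence theorem then gives
\[
 \int_{B_r}DF(\xi)\cdot D\Psi(u^{\eps_j})\to c_WF(\xi)\,\cH^{n-1}(\partial E\cap B_r)=c_WP_F(E;\overline{B_r}).
\]
Now integrate \eqref{eq:pointwise} over $B_{r/\eps_j}$, multiply by $\eps_j^{n-1}$, and use \eqref{eq:upper}.
\end{proof}

\section{Minimizing Subgraphs in \texorpdfstring{$\R^4$}{R4}}\label{sec:subgraphs}

In this section $n=4$. For a global minimizer $E$, we write $\partial E$ for the support of $D\one_E$. The regular set $\Sigma$ consists of the points near which $\partial E$ is a $C^1$ hypersurface with $E$ on one side. The singular set $S=\partial E\setminus\Sigma$ is closed. By \eqref{eq:ell}, $D^2F(p)$ is positive definite on $p^\perp$ for $p\neq0$, so the following classical facts are available.

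\begin{itemize}
\item[(M1)] \emph{Compactness} \cite[Lemma 2.8 and Theorem 2.9]{DPM}. Global minimizers satisfy $P_F(E;B_\rho(x))\le C\rho^3$ for every ball. Every sequence of them has a convergent subsequence. If $E_j\to E$, then $E$ is a global minimizer, and limits of points $x_j\in\partial E_j$ belong to $\partial E$.
\item[(M2)] \emph{Partial regularity} \cite[Part I]{SSA}. One has $\cH^1(S)=0$. By elliptic regularity, $\Sigma$ is of class $C^3$.
\item[(M3)] \emph{The Jacobi equation} (see \cite{Si,DY}). If $\cS$ is the shape operator of $\Sigma$, then $q=\nu_E\cdot\be_4$ satisfies
\[
 \dv_\Sigma\bigl(D^2F(\nu_E)\nabla_\Sigma q\bigr)+\tr\bigl(D^2F(\nu_E)\cS^2\bigr)q=0\quad\text{on }\Sigma .
\]
\end{itemize}

In the next two lemmas, $E\subset\R^4$ is a global minimizer and a generalized subgraph. In particular, $q\ge0$.

\begin{lemma}\label{lem:axis}
If $\partial E$ contains the $x_4$-axis, then $E/r$ converges to a flat set as $r\to0$.
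\end{lemma}

\begin{proof}
The sets $E-t\be_4$ decrease with $t$. As $t\to\pm\infty$, they converge to sets $E_\pm$ that are invariant under vertical translations, and $E_+\subset E\subset E_-$. By (M1), $E_\pm$ are global minimizers with $0\in\partial E_\pm$. Their singular sets are unions of vertical lines, so they are empty by (M2). Thus $E_\pm/r$ converge, as $r\to0$, to halfspaces with $0$ on their boundaries. These halfspaces are nested, hence equal, and $E/r$ has the same limit.
\end{proof}

\begin{lemma}\label{lem:noline}
If $\partial E$ contains no vertical line, then $E/r$ converges to a flat set as $r\to0$.
\end{lemma}

\begin{proof}
If $0\notin\partial E$, the limit is $\varnothing$ or $\R^4$. Assume that $0\in\partial E$.

We first show that $q>0$ on $\Sigma$. Otherwise, by (M3) and the strong maximum principle, $q\equiv0$ on a component $\Sigma_0$ of $\Sigma$. Then $\Sigma_0$ is locally the product of a surface in $\R^3$ and a vertical interval. Let $\pi(x)=x'$. Since $\cH^1(\pi S)=0$, there is a point $y\in\pi\Sigma_0\setminus\pi S$. The intersection of $\Sigma_0$ with the line $\{y\}\times\R$ is nonempty and open in that line. It is also closed, because $\overline{\Sigma_0}\subset\Sigma_0\cup S$. So the whole line lies in $\partial E$, contrary to the hypothesis.

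Since $\cH^1(S)=0$, some sphere $\partial B_R$ does not meet $S$. Then $\partial E\cap\partial B_R$ is a compact subset of $\Sigma$, so $q>q_0$ on it for some $q_0>0$. We claim that
\begin{equation}\label{eq:qlower}
 q\ge q_0\quad\text{on }\Sigma\cap B_R .
\end{equation}
Let $\phi=(q_0-q)^+\one_{B_R}$. This function is bounded and locally Lipschitz on $\Sigma$. Given $\delta>0$, cover $S\cap\overline{B_R}$ by finitely many balls $B_{\rho_i}(x_i)$ with $x_i\in S$ and $\sum\rho_i<\delta$. Let $0\le\zeta_i\le1$ vanish on $B_{\rho_i}(x_i)$ and equal $1$ outside $B_{2\rho_i}(x_i)$, with $|D\zeta_i|\le1/\rho_i$. Put $\zeta=\min_i\zeta_i$, or $\zeta=1$ if there are no balls. By the area bound in (M1), $\int_\Sigma|\nabla_\Sigma\zeta|^2\le C\delta$.

The function $\zeta^2\phi$ has compact support in $\Sigma$, so we may test (M3) with it. Writing $A=D^2F(\nu_E)$, we get
\begin{align*}
 c\int_\Sigma\zeta^2\phi\,q\,|\cS|^2
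 &\le-\int_\Sigma\bigl(\zeta^2A\nabla_\Sigma\phi\cdot\nabla_\Sigma\phi+2\zeta\phi\,A\nabla_\Sigma\phi\cdot\nabla_\Sigma\zeta\bigr)\\
 &\le\int_\Sigma\phi^2A\nabla_\Sigma\zeta\cdot\nabla_\Sigma\zeta\le Cq_0^2\,\delta .
\end{align*}
As $\delta\to0$ we have $\zeta\to1$ pointwise on $\Sigma$. Hence $\cS=0$ on $\{\phi>0\}$.

Suppose that $\{\phi>0\}$ is nonempty, and let $U$ be one of its components. Then $U$ is a bounded open subset of a hyperplane, and $\phi$ is a positive constant on it. By the continuity of $\phi$, we have $\overline U\cap\Sigma=U$. So the boundary of $U$ in the hyperplane is contained in $S$. But this boundary has positive $\cH^1$ measure, since its projection on a line of the hyperplane contains that of $U$. This contradicts (M2) and proves \eqref{eq:qlower}.

By \eqref{eq:qlower} and (M2), $\tau\cdot D\one_E\le0$ in $B_R$ whenever $|\tau-\be_4|\le q_0$. Thus, near the origin, $E$ is the subgraph of a Lipschitz function $f$ with $f(0)=0$. It locally minimizes $\int F(-Df,1)$, whose integrand is uniformly convex on bounded sets. By the De Giorgi--Nash theorem, $f$ is $C^1$. So $E/r$ converges to a halfspace with $0$ on its boundary.
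\end{proof}

\begin{proposition}\label{prop:flat}
If $n=4$, then $u$ has a flat blow-down.
\end{proposition}

\begin{proof}
Let $E$ be any blow-down. By Proposition~\ref{prop:limit} it is a global minimizer, and every limit of its dilations is again a blow-down. If $\partial E$ contains no vertical line, apply Lemma~\ref{lem:noline}. Otherwise, by (M1), a subsequence of the sets $E/j$, $j\in\mathbb N$, converges to a blow-down whose boundary contains the $x_4$-axis. Apply Lemma~\ref{lem:axis} to that set.
\end{proof}

\section{A Lower Bound for the Tilt Excess}\label{sec:tilt}

We return to a general dimension $n\ge3$ and fix a unit vector $\xi$. For $\frac12\le k\le1$, define
\[
 w_k=(k|Du|-u_\xi)^+=|Du|\,(k-\nu\cdot\xi)^+,\qquad V(k,r)=\int_{B_r}w_k^2 .
\]
If $k<h$, then $w_k\le w_h$, and
\begin{equation}\label{eq:levels}
 (h-k)|Du|\le w_h\quad\text{on }\{w_k>0\}.
\end{equation}
Fix $b\in(0,1)$ and $\kappa>0$ such that $W''(t)\ge\kappa$ for $b\le|t|\le1$. Let $T=\{|u|\le b\}$ be the transition layer.

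The first lemma contains the Caccioppoli inequality. It also shows that $w_k$ is controlled by its values on $T$.

\begin{lemma}\label{lem:cacc}
For every compactly supported Lipschitz function $\eta$,
\begin{align}
 \int\eta^2w_k|Du||D\nu|^2&\le C\int w_k^2|D\eta|^2,\label{eq:cacc}\\
 \int\eta^2w_k^2&\le C\int_T\eta^2w_k^2+C\int w_k^2|D\eta|^2.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lin}, $\cL(k|Du|-u_\xi)\ge\frac\lambda2|Du||D\nu|^2$. Multiplying by $\eta^2w_k$ and integrating by parts, we obtain
\[
 Q(\eta w_k)+\frac\lambda2\int\eta^2w_k|Du||D\nu|^2\le\int w_k^2\,aD\eta\cdot D\eta .
\]
Now \eqref{eq:cacc} follows from $Q\ge0$, and \eqref{eq:tail} follows from
\[
 Q(\eta w_k)\ge\int W''(u)\eta^2w_k^2\ge\kappa\int\eta^2w_k^2-C\int_T\eta^2w_k^2 .\qedhere
\]
\end{proof}

The next lemma is the weighted Sobolev inequality. Its proof does not use the equation.

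\begin{lemma}\label{lem:sob}
Let $K\subset\R^n$ be a union of $N$ balls of radius $\rho$, and let $\varphi\ge0$ be Lipschitz with compact support. Then
\[
 \int_K\varphi|Du|^2\le C\rho\,N^{\frac1{n-1}}\int_{\R^n}\bigl(|D\varphi|+\varphi|D\nu|\bigr)|Du|^2 .
\]
\end{lemma}

\begin{proof}
Denote the last integral by $I$. Fix $i$, and consider $m=\int_\R\varphi u_i^2\,dx_i$, a compactly supported Lipschitz function of the other $n-1$ variables. For $j\ne i$,
\[
 \partial_j(\varphi u_i^2)-\partial_i(\varphi u_iu_j)
 =u_i(u_i\partial_j\varphi-u_j\partial_i\varphi)+\varphi\,(u_i\partial_iu_j-u_j\partial_iu_i),
\]
and
\[
 u_i\partial_iu_j-u_j\partial_iu_i=|Du|^2(\nu_i\partial_i\nu_j-\nu_j\partial_i\nu_i).
\]
The term $\partial_i(\varphi u_iu_j)$ disappears upon integration in $x_i$. Hence $\|Dm\|_{L^1(\R^{n-1})}\le CI$.

The projection $K'$ of $K$ along $\be_i$ has measure at most $CN\rho^{n-1}$. By H\"older's inequality and the Sobolev inequality in $\R^{n-1}$,
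\[
 \int_K\varphi u_i^2\le\int_{K'}m\le|K'|^{\frac1{n-1}}\|m\|_{L^{\frac{n-1}{n-2}}(\R^{n-1})}\le C\rho\,N^{\frac1{n-1}}I .
\]
It remains to sum over $i$.
\end{proof}

The following estimate takes the place of Chebyshev's inequality in De Giorgi's scheme. It will bound the number of balls needed to cover $T\cap\{w_k>0\}$.

\begin{lemma}\label{lem:mass}
There is $L\ge1$, depending only on $n$, $F$ and $W$, with the following property. If $\frac12\le k<h\le1$, $x\in T$ and $w_k(x)>0$, then
\[
 \int_{B_L(x)}w_h^2\ge c\,(h-k)^2 .
\]
\end{lemma}

\begin{proof}
If $|u|\le\frac{1+b}2$ on a ball of radius $\rho$, then the energy in that ball is at least $c\rho^n$. By \eqref{eq:growth}, we can fix $\rho=\rho(n,F,W)\ge1$ for which this never happens. Since $|u(x)|\le b$, it follows that
\begin{equation}\label{eq:nondeg}
 \sup_{B_\rho(x)}|Du|\ge\frac{1-b}{2\rho}.
\end{equation}
Let $M=\sup_{B_{4\rho}(x)}w_h$ and $z=u_\xi+M$. In $B_{4\rho}(x)$ we have
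\[
 z\ge h|Du|\ge\tfrac12|Du|,\qquad|\cL z|=|W''(u)|M\le CM .
\]
By \eqref{eq:levels}, $z(x)\le|Du(x)|+M\le2M/(h-k)$. So \eqref{eq:nondeg} and the Harnack inequality \eqref{eq:harnack} give
\[
 \frac{1-b}{4\rho}\le\sup_{B_\rho(x)}z\le\frac{CM}{h-k}.
\]
On the other hand, \eqref{eq:locmax} applied to $h|Du|-u_\xi$ gives $M^2\le C\int_{B_{8\rho}(x)}w_h^2$. The lemma holds with $L=8\rho$.
\end{proof}

\begin{proposition}\label{prop:step}
For $\frac12\le k<h\le1$ and $r,\ell>0$,
\[
 V(k,r)\le\frac{C}{\ell\,(h-k)^2}\bigl(1+V(h,r+\ell)\bigr)^{\frac1{n-1}}\,V(h,r+\ell).
\]
\end{proposition}

\begin{proof}
Write $V=V(h,r+\ell)$. Since $V(k,r)\le V$, the claim is trivial when $\ell\le2L$. Assume that $\ell>2L$. Let $0\le\eta\le1$ be equal to $1$ on $B_r$ and to $0$ outside $B_{r+\ell/2}$, with $|D\eta|\le2/\ell$.

Choose a maximal family of disjoint balls of radius $L$ centered in $T\cap\{\eta w_k>0\}$. They lie in $B_{r+\ell}$, so by Lemma~\ref{lem:mass} their number $N$ satisfies
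\begin{equation}\label{eq:count}
 N\le C(h-k)^{-2}V .
\end{equation}
The union $K$ of the concentric balls of radius $2L$ contains $T\cap\{\eta w_k>0\}$.

Let $\psi=(k-\nu\cdot\xi)^+$. Then $\psi|Du|=w_k$, $\psi\le2$ and $|D\psi|\le|D\nu|$. Lemma~\ref{lem:sob} with $\varphi=\eta^2\psi^2$ gives
\begin{equation}\label{eq:layerbound}
 \int_T\eta^2w_k^2\le CN^{\frac1{n-1}}\Bigl(\int|D\eta|\,w_k^2+\int\eta^2w_k|Du||D\nu|\Bigr).
\end{equation}
The first integral on the right is at most $2V/\ell$. For the second, we use \eqref{eq:cacc} and \eqref{eq:levels}:
\begin{align*}
 \int\eta^2w_k|Du||D\nu|
 &\le\Bigl(\int\eta^2w_k|Du||D\nu|^2\Bigr)^{\frac12}\Bigl(\int\eta^2w_k|Du|\Bigr)^{\frac12}\\
 &\le\Bigl(\frac{CV}{\ell^2}\Bigr)^{\frac12}\Bigl(\frac V{h-k}\Bigr)^{\frac12}.
\end{align*}
Inserting these bounds and \eqref{eq:count} in \eqref{eq:layerbound}, and then using \eqref{eq:tail}, we find
\[
 V(k,r)\le C\Bigl(\frac V{(h-k)^2}\Bigr)^{\frac1{n-1}}\frac V{\ell\,(h-k)^{1/2}}+\frac{CV}{\ell^2}.
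\]
Since $n\ge3$, $h-k\le1$ and $\ell\ge1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $\nu\not\equiv\xi$. Then $\nu\cdot\xi<k_*$ somewhere, for some $k_*\in[\frac12,1)$. Hence $v_0:=V(k_*,R_0)>0$ for some $R_0$. For $R\ge R_0$ and $j\ge0$, set
\[
 k_j=k_*+2^{-j}(1-k_*),\qquad r_j=(1+2^{-j})R,\qquad Y_j=R^{1-n}V(k_j,r_j).
\]
Since $V$ is nondecreasing in both variables,
\begin{equation}\label{eq:floor}
 V(k_j,r_j)\ge v_0\quad\text{for every }j .
\end{equation}
In particular, $1+V(k_j,r_j)\le(1+v_0^{-1})V(k_j,r_j)$. Proposition~\ref{prop:step}, with $k=k_{j+1}$, $h=k_j$, $r=r_{j+1}$ and $\ell=2^{-j-1}R$, now gives
\[
 Y_{j+1}\le C_*\,8^j\,Y_j^{1+\frac1{n-1}},
\]
where $C_*$ depends on $k_*$ and $v_0$, but not on $j$ or $R$.

Let $\delta_*=(8^{n-1}C_*)^{1-n}$. If $Y_0\le\delta_*$, then by induction $Y_j\le8^{-(n-1)j}\delta_*$ for all $j$, which contradicts \eqref{eq:floor}. Therefore
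\[
 R^{1-n}\int_{B_{2R}}(|Du|-u_\xi)^2=Y_0>\delta_*\qquad\text{for all }R\ge R_0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n=4$. By Proposition~\ref{prop:flat}, $u$ has a flat blow-down. Corollary~\ref{cor:excess} then provides a unit vector $\xi$ with
\[
 \liminf_{R\to\infty}R^{-3}\int_{B_R}(|Du|-u_\xi)^2=0 .
\]
By Theorem~\ref{thm:gap}, $Du=|Du|\,\xi$ everywhere. Thus $u(x)=h(x\cdot\xi)$ with $h'>0$, and $u$ is one-dimensional.

The profile is also determined. By \eqref{eq:pde} and \eqref{eq:layer}, $F(\xi)^2h''=W'(h)$ and $h(\pm\infty)=\pm1$. The first integral of this equation is $F(\xi)h'=\sqrt{2W(h)}$. Hence, for some $t_0\in\R$,
\[
 u(x)=g\Bigl(\frac{x\cdot\xi-t_0}{F(\xi)}\Bigr).
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
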